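\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hur}{\operatorname{Hur}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\EST}{\mathrm{EST}}
\newcommand{\core}{G^{\mathrm{co}}}

\title{Balancing discrete admissible covers with the lantern relation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

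\begin{document}

\begin{abstract}
We give a short proof of Robayo Bargans' theorem that the standard weight on the moduli space of discrete admissible covers is balanced, for arbitrary degree, target genus, ramification and marking. In place of a degeneration formula for virtual classes, we lift the lantern relation to the covers of a sphere with four holes. The result is a single identity for the average distance between two flags of the source, and it settles every wall-crossing at once. From it we obtain a self-contained proof of the enumerative consequence: \emph{if $g+r$ is even, then the tropical modifications of a generic tropical curve of genus $g$ with $r$ legs carry $C_{(g+r)/2}$ marked admissible covers of trees of degree $\frac{g+r}{2}+1$, counted with multiplicity.} Here $C_k$ is the $k$th Catalan number.
\end{abstract}

\maketitle

\section{Introduction}

The problem treated here comes from the gonality of tropical curves. Draisma and Vargas \cite{DV} proved that every metric graph of genus $g$ has a tropical modification mapping to a tree with degree at most $\lceil g/2\rceil+1$. For even $g$ and a generic graph, Vargas \cite{VarThesis,Var} showed that the weighted number of such maps is $C_{g/2}$. Robayo Bargans \cite{Rob} placed these results in a theory of tropical cycles. His main theorem says that the weights of \cite{CMR} are balanced on every moduli space of discrete admissible covers, and he deduces from it a Catalan count for curves with $r$ marked legs. We reprove both statements (Theorems \ref{thm:balancing}, \ref{thm:degree} and \ref{thm:generic}).

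The difficulty lies in what happens when an edge of the target shrinks to a point and a $4$-valent vertex appears. In \cite{Rob} this is handled with J.~Li's degeneration formula \cite{Li} and the orders of vanishing of cross-ratios, in the spirit of \cite{BM}. The argument of \cite{DV,Var} is combinatorial and algorithmic. It concerns tree targets with $r=0$, and it goes through the possible degenerations case by case.

We use one identity instead. Let $i$ and $j$ be flags of weights $d_i$ and $d_j$ at a vertex of the source that lies over the $4$-valent vertex. Resolve the cover in all possible ways, giving the new edge of the target length $1$. Then
\begin{equation}\label{eq:intro}
\sum_{\text{resolutions }\Theta} w(\Theta)\dist_\Theta(i,j)=w(\pi)\Bigl(\frac1{d_i}+\frac1{d_j}\Bigr),
\end{equation}
where $w$ is the weight and $\pi$ is the unresolved cover. Both sides are values of one homomorphism from the mapping class group of the four-holed sphere to $\bbZ$, taken on the two sides of the lantern relation. The balancing theorem and the invariance of the count follow by adding up instances of \eqref{eq:intro}. Apart from elementary surface topology, the lantern relation is the only result that we quote.

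Several ingredients are borrowed. Counting covers by cutting them along curves is the usual proof of the correspondence theorem for Hurwitz numbers \cite{BBM,CMR}. The lifting of Dehn twists with coefficients $1/\deg$ is familiar from Thurston's theory of rational maps \cite{DH}, whose tropical meaning is explained in \cite{Ram}, and summing over all covers is the transfer construction of group theory. Proving invariance and then counting Dyck paths over a caterpillar of loops is the plan of \cite{VarThesis,Var,Rob}. Lemma \ref{lem:loops} is a version of Lemmas 53 and 79 of \cite{DV}, and like them it is proved by finding dependent columns. Our contribution is the derivation of \eqref{eq:intro} from the lantern relation and its use in place of the earlier wall-crossing arguments. We also shorten the classification over the caterpillar by counting ramified legs.

Section 2 fixes conventions on graphs and states the lantern relation. Section 3 describes covers, their resolutions and their cones. In Section 4 we prove the balancing theorem, then count covers of trees, and close by comparing our conventions with those of \cite{Rob}.

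\section{Preliminaries}

\subsection{Discrete graphs.}\label{ss:graphs}
Graphs are finite and connected, and may have loops, multiple edges and labelled legs. A \emph{flag} is a half-edge or a leg, and $\val V$ is the number of flags at the vertex $V$. A graph is \emph{stable} if all valencies are at least $3$. A \emph{metric} assigns positive lengths to the edges, and a \emph{tropical curve} is a stable graph with a metric.

A \emph{move} on a trivalent graph contracts an edge that is not a loop and splits the resulting $4$-valent vertex in another way. Any two trivalent graphs with the same genus and the same legs are related by moves. For trees this follows by induction, since moves can carry the last leg next to the first one, after which the two are treated as one leg. The general case follows by cutting the edges outside a spanning tree.

\subsection{Forgetting the marking.}
Let $G$ have genus $g$, and let $J$ be a set of its legs with $2g-2+\#J>0$. The \emph{core} $\core$ is the smallest connected subgraph containing all cycles and all legs in $J$. The rest of $G$ consists of legs and trees hanging from the core. No vertex is univalent in $\core$, and erasing the bivalent ones gives a stable graph $\Gamma$ with set of legs $J$. Each edge or leg of $\Gamma$ is thus a \emph{chain} in $\core$. A metric on $G$ gives each edge of $\Gamma$ the total length of its chain, and $G$ is then called a \emph{tropical modification} of $\Gamma$. Contracting a forest in $G$ contracts exactly those edges of $\Gamma$ whose chains lie in the forest.

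\subsection{Distances in trees.}
For a finite set $I$, let $Q_I$ be the quotient of $\bbR^{\binom I2}$ by the subspace of vectors of the form $(y_a+y_b)_{\{a,b\}}$. A metric tree with set of legs $I$ has a \emph{distance vector} in $Q_I$, whose entry at $\{a,b\}$ is the length of the path between the legs $a$ and $b$. It depends linearly on the edge lengths.

\subsection{The lantern relation.}
Let $\Sigma$ be an oriented sphere with four open discs removed, and let $b_1,\dots,b_4$ be curves parallel to its boundary circles. Write $\tau_c$ for the Dehn twist about a simple closed curve $c$. There are simple closed curves $c_1,c_2,c_3$, which divide the four boundary circles into two pairs in the three possible ways, such that
\begin{equation}\label{eq:lantern}
\tau_{c_1}\tau_{c_2}\tau_{c_3}=\tau_{b_1}\tau_{b_2}\tau_{b_3}\tau_{b_4}
\end{equation}
up to isotopy fixing $\partial\Sigma$ pointwise \cite[Proposition 5.1]{FM}.

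\section{Discrete admissible covers.}

\subsection{Covers and their cones of metrics.}
\begin{defi}
A \emph{discrete admissible cover}, or simply \emph{cover}, is a map $\pi\colon G\to H$ of stable graphs sending vertices to vertices, edges to edges and legs to legs, together with positive integers $d_f$ for the edges and legs of $G$ (\emph{weights}) and $d_V$ for its vertices (\emph{local degrees}). A flag has the weight of its edge or leg. For each vertex $V$ we require that the weights of the flags at $V$ over any given flag at $\pi(V)$ add up to $d_V$, and that
\begin{equation}\label{eq:RH}
\val V-2=d_V(\val\pi(V)-2),\qquad\text{equivalently}\qquad \sum_{f\text{ at }V}(d_f-1)=2d_V-2.
\end{equation}
\end{defi}

We fix the degree $d$, the genus $h$ and number of legs $m$ of $H$, and partitions $\vec\mu=(\mu_1,\dots,\mu_m)$ of $d$. The legs of $G$ over the $i$th leg of $H$ are labelled by the parts of $\mu_i$, which are their weights. Isomorphisms preserve weights and labels. Summing \eqref{eq:RH} over $V$ determines the genus $g$ of $G$. We also fix a set $J$ of labels of legs of $G$ with $2g-2+\#J>0$, and we write $\Gamma_\pi$ for the graph obtained from $G$ by forgetting the other legs.

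A vector $\ell\in\bbR^{E(H)}$ gives an edge $e$ of $G$ the length $\ell(\pi(e))/d_e$. Adding along chains defines the \emph{edge-length matrix}
\[
A_\pi\colon\bbR^{E(H)}\to\bbR^{E(\Gamma_\pi)}.
\]
For $q\in E(H)$, let $L_q$ be the least common multiple of the weights over $q$. The lattice of $\pi$ is $\bigoplus_q L_q\bbZ$, the set of those $\ell$ that give $G$ integer lengths.

\subsection{Contractions and resolutions.}
Suppose that the preimage of an edge $q$ of $H$ is a forest. Contracting $q$ and its preimage gives a cover again. Indeed, the total weight of the edges of a component equals the sum of its local degrees over either end of $q$, and this number serves as the new local degree. Equation \eqref{eq:RH} persists because $\val-2$ is additive when a tree is contracted.

A cover $\pi$ has \emph{codimension one} if $H$ has one $4$-valent vertex $W$ and is otherwise trivalent. Let $H_1,H_2,H_3$ be the graphs obtained by splitting $W$ with a new edge. A \emph{resolution} $\Theta$ of $\pi$ is a cover of some $H_k$, together with an identification of its contraction along the new edge with $\pi$, taken up to isomorphism. So $\Theta$ replaces each vertex $V$ over $W$ by a tree whose legs are the flags at $V$. These trees have no automorphisms fixing their legs.

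\begin{nota}
Let $u_\Theta$ give length $1$ to the new edge of $H_k$ and length $0$ to the others. For distinct flags $i,j$ at a vertex $V$ of $G$, let $\dist_\Theta(i,j)$ be their $u_\Theta$-distance in the tree replacing $V$. This is the sum of $1/d_e$ over the new edges $e$ between them, and it is $0$ if $V$ is not over $W$. For a flag $f$ at $V$, put
\[
\varepsilon_f=1/d_f\ \text{ if }\pi(V)=W,\qquad \varepsilon_f=0\ \text{ otherwise}.
\]
Finally, let $\beta\in\bbR^{E(H)}$ assign to each edge the number of its flags at $W$. An edge of $G$ with flags $f,f'$ then has $\beta$-length $\varepsilon_f+\varepsilon_{f'}$.
\end{nota}

\subsection{Extended spanning trees.}
We spell out the complex $\EST^J_{d,h,\vec\mu}$ of \cite{Rob} and the balancing condition of \cite{RobCycles}. A cone is given by a cover $\pi$ together with $g$ edges of $\Gamma_\pi$ and $h$ edges of $H$, numbered and oriented, whose removal leaves spanning trees. Cutting these edges gives trees $T_s$ and $T_t$ with sets of legs $I_s$ and $I_t$. The cone consists of the $\ell\in\bbR_{\geq0}^{E(H)}$ for which the cut edges have positive length. It carries the linear map
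\[
D\colon\bbR^{E(H)}\to Q_{I_s}\oplus Q_{I_t}
\]
given by the distance vectors of $T_s$ and $T_t$. Faces correspond to contractions, and the cones of top dimension $3h-3+m$ are those with $H$ trivalent.

The top-dimensional cones around a cone with a codimension one cover $\pi$ correspond to the resolutions $\Theta$ of $\pi$, which inherit the cut edges. The primitive normal vector of $\Theta$ is $L_\Theta u_\Theta$, where $L_\Theta$ is the number $L_q$ of the new edge.

\begin{defi}
A rational-valued function $\omega$ on the top-dimensional cones is an \emph{equivariant Minkowski weight} if it depends only on the isomorphism class of the cover and if, at every cone of codimension one with cover $\pi\colon G\to H$,
\begin{equation}\label{eq:minkowski}
\sum_\Theta\omega(\Theta)\,L_\Theta\,D(u_\Theta)\in D\bigl(\bbR^{E(H)}\bigr).
\end{equation}
\end{defi}

\section{Cycles of discrete admissible covers.}

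\subsection{The standard weight.}
At a vertex $V$ of $G$, the weights define one partition of $d_V$ for each flag at $\pi(V)$. The Hurwitz number $\Hur(V)$ is $1/d_V!$ times the number of tuples of permutations in $S_{d_V}$ that have these cycle types, multiply to the identity and generate a transitive group. Let $\CF(V)$ be the number of permutations of the flags at $V$ that preserve weights and images. Put
\[
w(\pi)=\prod_{e\in E(G)}d_e\prod_{V\in V(G)}\Hur(V)\CF(V),\qquad
\varpi(\pi)=\frac{w(\pi)}{\prod_{q\in E(H)}L_q}.
\]
The function $\varpi$ is the \emph{standard weight} of \cite{Rob}.

\begin{thm}\label{thm:balancing}
For all $d,h,\vec\mu$ and $J$, the standard weight is an equivariant Minkowski weight on $\EST^J_{d,h,\vec\mu}$.
\end{thm}

The proof is given at the end of the next subsection.

\subsection{Balancing of the standard weight.}

\begin{lem}\label{lem:key}
Let $\pi$ be a cover of codimension one.
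\begin{enumerate}
\item[(a)] For each $k$, the sum of $w(\Theta)$ over the resolutions with target $H_k$ is $w(\pi)$.
\item[(b)] For any two distinct flags $i,j$ at a common vertex of $G$,
\[
\sum_\Theta w(\Theta)\dist_\Theta(i,j)=w(\pi)(\varepsilon_i+\varepsilon_j),
\]
where the sum runs over all resolutions.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the weights count covering surfaces.}
Given a vertex $V$ of a cover, take an oriented sphere with one hole for each flag at $\pi(V)$, and a base point on each boundary circle. A \emph{framed surface} for $V$ is a connected unbranched covering of this surface with two extra data:
\begin{itemize}
\item a labelling of its boundary circles by the flags at $V$, such that the circle $f$ covers the circle $\pi(f)$ with degree $d_f$;
\item a \emph{frame point} on each of these circles, lying over the base point.
\end{itemize}
By \eqref{eq:RH} a framed surface has genus $0$. It has no nontrivial automorphisms, so by the monodromy description of coverings the number of isomorphism classes is
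\[
\nu(V)=\Hur(V)\CF(V)\prod_{f\text{ at }V}d_f .
\]
As each edge has two flags, $w(\pi)$ equals $\prod_V\nu(V)$ divided by the product of the weights of all edges and legs of $G$.

Let $\Sigma$ be the four-holed sphere of $W$. Let $X$ be a set of representatives for the coverings $Y=\bigsqcup_{\pi(V)=W}Y_V$ of $\Sigma$ in which each $Y_V$ is a framed surface for $V$. Then $w(\pi)=\kappa\cdot\#X$, where $\kappa$ is the product of the $\nu(V)$ with $\pi(V)\neq W$, divided by the weights of all edges and legs of $G$.

Number the $H_k$ so that $c_k$ and $H_k$ pair the flags at $W$ in the same way. Cut $Y\in X$ along the preimage of $c_k$. Since $Y_V$ has genus $0$, so do its pieces, and their dual graph is a tree. We weight its vertices and edges by the covering degrees and obtain a resolution $\Theta_k(Y)$ with target $H_k$.

Fix a resolution $\Theta$ with target $H_k$, and a base point on $c_k$. To give a $Y$ with $\Theta_k(Y)=\Theta$, together with a frame point on each circle over $c_k$, is the same as to give a framed surface for each new vertex of $\Theta$. Indeed, two framed circles of equal degree are glued in a unique way. The number of such $Y$ is therefore $\prod\nu(V')/\prod d_e$, the products being taken over the new vertices and the new edges. In other words,
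\begin{equation}\label{eq:count}
w(\Theta)=\kappa\cdot\#\{Y\in X:\Theta_k(Y)=\Theta\}.
\end{equation}
Summing over $\Theta$ proves (a).

\emph{Step 2: a homomorphism.}
In (b) we may assume that $i$ and $j$ are based at a vertex $V$ over $W$, since otherwise both sides vanish. The group $H_1(Y_V;\bbZ)$ is generated by the oriented boundary circles, and the only relation is that their sum is zero. Hence there is a homomorphism $\theta\colon H_1(Y_V;\bbZ)\to\bbZ$ with value $1$ on $i$, value $-1$ on $j$, and value $0$ on the other circles. In each $Y\in X$ choose a path $\alpha_Y$ from the frame point of $i$ to that of $j$.

Let $\varphi$ be a homeomorphism of $\Sigma$ that fixes $\partial\Sigma$ pointwise. Composing the covering $Y\to\Sigma$ with $\varphi$ gives a framed covering, isomorphic to a unique member $\varphi Y$ of $X$. Thus $\varphi$ permutes $X$, and it has a unique lift $\varphi_Y\colon Y\to\varphi Y$ respecting labels and frame points. The paths $\varphi_Y\alpha_Y$ and $\alpha_{\varphi Y}$ have the same endpoints, so we can define
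\[
\rho(\varphi)=\sum_{Y\in X}\theta\bigl(\varphi_Y\alpha_Y-\alpha_{\varphi Y}\bigr).
\]
Isotopies lift, so $\rho(\varphi)$ depends only on the isotopy class of $\varphi$ relative to $\partial\Sigma$. The lifts preserve $\theta$, and
\[
(\varphi\psi)_Y\alpha_Y-\alpha_{\varphi\psi Y}
=\varphi_{\psi Y}\bigl(\psi_Y\alpha_Y-\alpha_{\psi Y}\bigr)+\bigl(\varphi_{\psi Y}\alpha_{\psi Y}-\alpha_{\varphi\psi Y}\bigr).
\]
Therefore $\rho(\varphi\psi)=\rho(\varphi)+\rho(\psi)$.

\emph{Step 3: its value on a twist.}
Let $c$ be a simple closed curve in $\Sigma$ and put $M=d!$. The power $\tau_c^M$ fixes each $Y\in X$, and its lift is $\prod_\gamma\tau_\gamma^{M/\deg\gamma}$, where $\gamma$ runs over the circles of $Y$ over $c$. A twist about $\gamma$ changes $\alpha_Y$ by the class of $\gamma$ times the algebraic crossing number. This number is $0$ unless $\gamma$ lies in $Y_V$ and separates $i$ from $j$. If it does, the twist changes $\theta$ by $\pm1$. The sign depends only on the handedness convention for twists, and we replace $\theta$ by $-\theta$ if needed to make it positive. Dividing by $M$, we find
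\[
\rho(\tau_c)=\sum_{Y\in X}\ \sum_{\substack{\gamma\subset Y_V\text{ over }c\\ \text{separating }i\text{ from }j}}\frac1{\deg\gamma}.
\]
For $c=c_k$ the inner sum is $\dist_{\Theta_k(Y)}(i,j)$. The circles over $b_1,\dots,b_4$ are parallel to the boundary circles of $Y$, and only those parallel to $i$ and to $j$ separate $i$ from $j$. Applying $\rho$ to \eqref{eq:lantern} thus gives
\[
\sum_{k=1}^3\sum_{Y\in X}\dist_{\Theta_k(Y)}(i,j)=\#X\cdot\Bigl(\frac1{d_i}+\frac1{d_j}\Bigr).
\]
Multiply by $\kappa$ and use \eqref{eq:count} to obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balancing}]
Equivariance is clear. Consider a cone of codimension one with cover $\pi$. We have $\varpi(\Theta)L_\Theta=w(\Theta)/\prod_{q\in E(H)}L_q$, and the denominator does not depend on $\Theta$. So \eqref{eq:minkowski} follows once we show
\begin{equation}\label{eq:explicit}
\sum_\Theta w(\Theta)D(u_\Theta)=w(\pi)D(\beta).
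\end{equation}

Each leg $a$ of $T_s$ begins with a flag $f_a$ of $G$. The path in $T_s$ from $a$ to $b$ passes through a sequence of vertices of $G$, entering each by a flag $i$ and leaving by a flag $j$. The first of these flags is $f_a$ and the last is $f_b$. Consider the two sums over these passages,
\[
\sum\dist_\Theta(i,j)\qquad\text{and}\qquad\sum(\varepsilon_i+\varepsilon_j).
\]
The first is the $u_\Theta$-distance from $a$ to $b$ plus $y_a+y_b$, where $y_a$ is the length of the new edges absorbed by the leg $a$ next to $f_a$. The second is the $\beta$-distance from $a$ to $b$ plus $\varepsilon_{f_a}+\varepsilon_{f_b}$. These extra terms vanish in $Q_{I_s}$. Adding up Lemma \ref{lem:key}(b) over the passages therefore gives the $Q_{I_s}$-component of \eqref{eq:explicit}.

In the target, two flags at $W$ are separated by the new edge in exactly two of the $H_k$. By Lemma \ref{lem:key}(a), the identity in (b) then holds for flags of $H$ as well, with $1$ in place of $1/d_f$. The same summation gives the $Q_{I_t}$-component.
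\end{proof}

\subsection{Covers of trees.}
Let $g,r\geq0$ with $g+r$ even and $2g-2+r>0$. From now on
\[
h=0,\qquad m=3g+r,\qquad d=\tfrac{g+r}{2}+1,\qquad \mu_1=\dots=\mu_m=(2,1^{d-2}),
\]
and the target is denoted by $T$. The sum of the equations \eqref{eq:RH} reads $2g-2=m-2d$, so the source has genus $g$. Its legs of weight $2$ are called \emph{ramified}, and $J$ consists of the ramified legs over the first $r$ legs of $T$. The remaining $3g$ legs of $T$, and the ramified legs over them, are called \emph{free}.

A \emph{cover over} a stable graph $\Gamma$ is a cover $\pi$ with an isomorphism $\iota\colon\Gamma_\pi\to\Gamma$. The pair $(\pi,\iota)$ has no nontrivial automorphisms, since an automorphism fixes the core and all legs, and hence the trees hanging from the core. We use $\iota$ to view $A_\pi$ as a map to $\bbR^{E(\Gamma)}$.

Let $\Gamma$ be trivalent of genus $g$ with set of legs $J$. It has $m-3$ edges, and so does a trivalent $T$. A cover over $\Gamma$ has \emph{full rank} if $A_\pi$ is invertible. Call a proper subspace of $\bbR^{E(\Gamma)}$ \emph{special} if it is spanned by some of the columns of some $A_\pi$, or if it is defined by the equality of two coordinates. There are finitely many of these. A metric $x$ on $\Gamma$ is \emph{generic} if it lies in none of them. The \emph{fibre} over such an $x$ is the set of isomorphism classes of pairs $(\pi,\iota)$ with $x\in A_\pi(\bbR_{>0}^{E(T)})$. All its members have full rank, and we put
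\[
N(\Gamma,x)=\sum_{(\pi,\iota)\text{ in the fibre}}w(\pi)\,\lvert\det A_\pi\rvert .
\]

\begin{thm}\label{thm:degree}
For every trivalent $\Gamma$ and every generic $x$,
\[
N(\Gamma,x)=(3g)!\,\bigl((d-2)!\bigr)^{m}\,C_{\frac{g+r}{2}}.
\]
\end{thm}

The factor in front of the Catalan number is the order of the group $K=(S_{d-2})^m\rtimes S_{3g}$. This group relabels the legs of weight $1$ over each leg of $T$, and the free legs of $T$ together with the legs over them. A \emph{$J$-marked cover} is a $K$-orbit of isomorphism classes of covers with a metric $\ell$ on the target. In the full rank case its \emph{multiplicity} is
\begin{equation}\label{eq:mult}
\mult(\pi,\ell)=\frac{w(\pi)\,\lvert\det A_\pi\rvert}{\#\Stab_K(\pi,\ell)}.
\end{equation}

\begin{thm}\label{thm:generic}
For a generic tropical curve of genus $g$ with set of legs $J$, the multiplicities of the $J$-marked covers whose source is a tropical modification of it add up to $C_{\frac{g+r}{2}}$.
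\end{thm}

We first show that $N$ is constant, and then evaluate it on one graph.

\begin{prop}\label{prop:constant}
The number $N(\Gamma,x)$ depends neither on $x$ nor on $\Gamma$.
\end{prop}

\begin{proof}
\emph{Changing $x$.} The function $N(\Gamma,\cdot)$ is locally constant on the generic metrics, and subspaces of codimension at least two do not disconnect the positive orthant. So it suffices to compare the two sides of a special hyperplane $P$ near a positive point $x_0\in P$ that lies in no other special subspace.

A full rank cover enters or leaves the fibre at $x_0$ exactly when $x_0$ lies in the interior of a facet of its simplicial cone $A_\pi(\bbR_{>0}^{E(T)})$. On this facet one edge of $T$ has length $0$. No edge of $\Gamma$ collapses at $x_0$, so the preimage of that edge is a forest, and we may contract it. The covers in question are therefore the full rank resolutions $\Theta$ of the codimension one covers $\pi$ over $\Gamma$ for which $A_\pi$ is injective and $x_0\in A_\pi(\bbR_{>0}^{E(T)})$. Each occurs once, because covers over $\Gamma$ have no automorphisms.

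Fix such a $\pi$. Each of its resolutions is a cover over $\Gamma$, since $\Gamma$ is already trivalent. The matrix $A_\Theta$ is $A_\pi$ with the extra column $A_\Theta u_\Theta$, and the sign of $\det A_\Theta$ tells on which side of $P$ the cone of $\Theta$ lies. So $\pi$ contributes $\pm\sum_\Theta w(\Theta)\det A_\Theta$ to the jump of $N$. This sum vanishes, because
\begin{equation}\label{eq:column}
\sum_\Theta w(\Theta)A_\Theta u_\Theta=w(\pi)A_\pi\beta
\end{equation}
is a combination of the other columns. To check \eqref{eq:column}, follow the chain of an edge of $\Gamma$. An interior vertex with core flags $i,j$ adds $\dist_\Theta(i,j)$ to its $u_\Theta$-length. An end with flag $i$ and further core flags $j,j'$ adds
\[
\tfrac12\bigl(\dist_\Theta(i,j)+\dist_\Theta(i,j')-\dist_\Theta(j,j')\bigr).
\]
By Lemma \ref{lem:key}(b), the weighted sums of these terms are $w(\pi)(\varepsilon_i+\varepsilon_j)$ and $w(\pi)\varepsilon_i$ respectively. Together they give $w(\pi)$ times the $\beta$-length of the chain.

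\emph{Changing $\Gamma$.} By Section \ref{ss:graphs} it suffices to compare graphs $\Gamma_1,\Gamma_2$ that split the $4$-valent vertex of a graph $\Gamma_0$ as $f_1f_2|f_3f_4$ and as $f_1f_3|f_2f_4$. Choose a metric $x_0$ on $\Gamma_0$ such that $(x_0,0)$ lies in no special subspace of $\Gamma_1$ or $\Gamma_2$, except possibly the hyperplane $\bbR^{E(\Gamma_0)}$. Let $t>0$ be small.

A cover lies in the fibre over the metric $(x_0,t)$ on $\Gamma_k$ exactly when it has full rank and $(x_0,0)$ is interior to a facet of its cone. No cycle collapses at $(x_0,0)$. As before, the cover is then a resolution $\Theta$ of a codimension one cover $\pi$ over $\Gamma_0$, with $A_\pi$ invertible and $x_0\in A_\pi(\bbR_{>0}^{E(T)})$. For any resolution $\Theta$ of such a $\pi$, let $\lambda_k(\Theta)$ be the $u_\Theta$-length of the new edge of $\Gamma_\Theta$ if $\Gamma_\Theta$ splits the vertex as $\Gamma_k$ does, and $0$ otherwise. In the first case $A_\Theta$ is block triangular with diagonal blocks $A_\pi$ and $\lambda_k(\Theta)$, and $\Theta$ lies in the fibre. Hence
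\[
N(\Gamma_k,(x_0,t))=\sum_{(\pi,\iota)}\lvert\det A_\pi\rvert\sum_\Theta w(\Theta)\lambda_k(\Theta).
\]
Regarding $f_1,\dots,f_4$ as flags of $G$, we have for every $\Theta$
\[
2\lambda_1(\Theta)-2\lambda_2(\Theta)=\dist_\Theta(f_1,f_3)+\dist_\Theta(f_2,f_4)-\dist_\Theta(f_1,f_2)-\dist_\Theta(f_3,f_4).
\]
By Lemma \ref{lem:key}(b), the weighted sum of the right-hand side is zero.
\end{proof}

The evaluation needs one structural lemma, which we prove at the end of this subsection.

\begin{lem}\label{lem:loops}
Let $\pi$ be a full rank cover over a trivalent graph $\Gamma$.
\begin{enumerate}
\item[(a)] The free ramified legs are based at vertices of $\core$, and all other flags outside $\core$ have weight $1$.
\item[(b)] The chain of a loop of $\Gamma$ consists of two edges of weight $1$ with the same image. They join the base vertex $B$ of the loop to a vertex $U$, and $d_B=d_U=2$. The other flags at $U$ are two free ramified legs. The other flags at $B$ are a free ramified leg and a core flag of weight $2$.
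\end{enumerate}
\end{lem}

Let $\fr(V)$ be the number of free ramified legs at $V$. By (a), equation \eqref{eq:RH} at a vertex of the core becomes
\begin{equation}\label{eq:RHcore}
\fr(V)+\sum_{f\text{ at }V,\ f\in\core}(d_f-1)=2d_V-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Put $s=g+r$. Take a trivalent tree with $s$ legs whose $s-2$ vertices lie on a path (a line if $s=2$), and end $g$ of its legs in loops. By Proposition \ref{prop:constant} we may assume that $\Gamma$ is this caterpillar of loops. Let $\pi$ lie in the fibre over a generic $x$.

\emph{The target is determined.} By Lemma \ref{lem:loops}(b) each loop uses three free ramified legs, and there are only $3g$ of them. So $\fr(V)=0$ at every vertex other than the vertices $B$ and $U$ of the loops. Remove the loops from $\core$ and add the free ramified leg at each $B$. The result is a tree $Z$ with $s$ legs, all of weight $2$.

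The two flags of $Z$ at a vertex $B$ have different images. At any other vertex $V$ of $Z$, equation \eqref{eq:RHcore} says that the weights of the flags of $Z$ add up to $2d_V$ if there are two of them, and to $2d_V+1$ if there are three. No weight exceeds $d_V$, so any two add up to more than $d_V$, and their flags have different images. Thus $\pi$ is locally injective on $Z$, and hence injective, because $T$ is a tree.

Add to $\pi(Z)$ the $g$ edges under the loops and the $2g$ legs at the vertices $\pi(U)$. This gives a subtree containing all legs of $T$, which must be $T$ itself. Since $T$ is trivalent, the vertices $B$ are the only bivalent vertices of $Z$. So $T$ is determined up to the labels of its free legs, and each edge $e$ of $\Gamma$ other than a loop is a single edge of $G$. The matrix $A_\pi$ is diagonal, with entries $1/d_e$ for these edges and $2$ for the loops.

\emph{The covers are Dyck paths.} Let $a_1,\dots,a_{s-1}$ be the weights along the spine of the caterpillar, including its two ends, so that $a_1=a_{s-1}=2$. At the $i$th trivalent vertex of $Z$ the weights are $a_i$, $a_{i+1}$ and $2$. If $D_i$ is the local degree there, then $a_i+a_{i+1}=2D_i-1$, and so $\{a_i,a_{i+1}\}=\{D_i-1,D_i\}$. This says that
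\[
0,\ a_1-1,\ \dots,\ a_{s-1}-1,\ 0
\]
is a Dyck path with $s$ steps.

Conversely, a Dyck path prescribes all weights and local degrees on the core. By Lemma \ref{lem:loops}(a) the missing flags have weight $1$. By \eqref{eq:RH}, each of them must continue as a copy, of degree $1$, of the corresponding leg or branch of $T$. This construction does give a cover. It has genus $g$ and one ramified leg over each leg of $T$, so its degree is $d$. As $A_\pi$ is diagonal with positive entries, the cover lies in the fibre. The $K$-orbits in the fibre thus correspond to the $C_{s/2}$ Dyck paths.

\emph{Each orbit contributes $\#K$.} The product $\Hur\cdot\CF$ is $1$ at vertices of local degree $1$. It is $\frac12\cdot2=1$ at vertices with partitions $(2),(2),(1,1)$, which include all $B$ and $U$. A trivalent vertex of $Z$ has partitions $(D_i)$, $(D_i-1,1)$ and $(2,1^{D_i-2})$. For $D_i\geq3$ there are $(D_i-1)!$ full cycles, and for each of them $D_i$ transpositions split off a fixed point. So $\Hur=1$ and $\CF=(D_i-2)!$, and the product is $(D_i-2)!$ for $D_i=2$ as well. The edge weights in $w(\pi)$ cancel against the determinant, leaving
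\[
w(\pi)\,\lvert\det A_\pi\rvert=2^g\prod_{i=1}^{s-2}(D_i-2)!.
\]
The stabilizer of $(\pi,\iota)$ in $K$ is the group of automorphisms of the unlabelled cover that fix the core. These may swap the two legs at each $\pi(U)$, and at the $i$th trivalent vertex they may permute the $D_i-2$ flags of weight $1$ in the third partition. So the stabilizer also has order $2^g\prod_i(D_i-2)!$, and the orbit contributes $\#K$ to $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
A generic curve is a pair $(\Gamma,x)$ with $\Gamma$ trivalent and $x$ generic. We claim that for each cover $\pi$ in the fibre, every isometry of $(\Gamma,x)$ comes from an automorphism of $\pi$. An isometry maps each edge to itself, since the lengths are distinct. If it fixes all vertices, it can only reverse loops. By Lemma \ref{lem:loops}(b), a loop is reversed by the automorphism that swaps its two edges. If it moves a vertex, then all three flags there lead to the image of that vertex, so $\Gamma$ is the theta graph and $d=2$. In this case the exchange of the two sheets is a nontrivial automorphism of $\pi$. It acts nontrivially on $\Gamma$, and so it induces the only nontrivial isometry. This proves the claim.

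It follows that the class of $(\pi,\iota)$ does not depend on the choice of the isometry $\iota$. The fibre is therefore the set of isomorphism classes of metric covers whose source is a tropical modification of $(\Gamma,x)$. Splitting it into $K$-orbits, we see that the multiplicities \eqref{eq:mult} add up to $N(\Gamma,x)/\#K=C_{(g+r)/2}$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lem:loops}]
For a flag $q$ of $T$, let $\one_q\in\bbR^{E(T)}$ be the unit vector of its edge, or $0$ if $q$ is a leg. For a flag $f$ of $G$, let $[f]\in\bbR^{E(\Gamma)}$ be the unit vector of the edge of $\Gamma$ whose chain contains $f$, or $0$ if there is none. If $v$ is a vertex of $T$ with flags $p,q,q'$, then
\begin{equation}\label{eq:slide}
A_\pi(\one_q-\one_{q'})=\sum_{\pi(V)=v}\Bigl(\sum_{f\text{ at }V\text{ over }q}\frac{[f]}{d_f}-\sum_{f\text{ at }V\text{ over }q'}\frac{[f]}{d_f}\Bigr).
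\end{equation}
We use the following consequence of $\val V=d_V+2$.
\begin{itemize}
\item[$(*)$] If all flags at $V$ over $p$ have weight $1$, then $V$ has exactly one flag over $q$ and one over $q'$, both of weight $d_V$. If moreover no flag at $V$ over $p$ lies in the core, then these two flags lie in the same chain or both lie outside the core, so $V$ contributes $0$ to \eqref{eq:slide}.
\end{itemize}

(a) Let $p$ be a free leg of $T$. By $(*)$, only the vertex carrying the ramified leg over $p$ can contribute to \eqref{eq:slide}. Since $m\geq4$ we have $\one_q-\one_{q'}\neq0$. So this vertex does contribute, and it lies in the core.

By \eqref{eq:RH}, a vertex with one flag of weight greater than $1$ has a second one. Starting from an edge of weight greater than $1$ outside the core, we could therefore walk away from the core along such edges until we reach a ramified leg. That leg would be based outside the core, which we have just excluded. This proves (a), and with it \eqref{eq:RHcore}.

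(b) Let $\xi\in\bbR^{E(\Gamma)}$ be the unit vector of the loop. Call a vertex of its chain a \emph{turn} if its two flags in the chain have the same image. The image of the chain is a tree with at least two extremal vertices, so there are at least two turns. Let $U\neq B$ be a turn, and let $a,b$ be the two weights there. Then $a+b\leq d_U$ and $\fr(U)\leq2$, so \eqref{eq:RHcore} gives
\[
2d_U=a+b+\fr(U)\leq d_U+2 .
\]
Hence $a=b=1$ and $d_U=\fr(U)=2$. So $\pi(U)$ carries two free legs and an edge $p$. By $(*)$, the other vertices over $\pi(U)$ have local degree $1$, and they lie outside the core. Thus all edges over $p$ have weight $1$, only the two at $U$ lie in the core, and $A_\pi\one_p=2\xi$. Another turn different from $B$ would give a second column equal to $2\xi$. So there is none, and $B$ is a turn.

Let $v$ be the other end of $p$, with further flags $q,q'$. Let $V_1,V_2$ be the ends over $v$ of the two edges at $U$, and suppose that $V_1\neq V_2$. By $(*)$ neither of them is a turn, so neither is $B$, and both are bivalent in the core. They contribute multiples of $\xi$ to \eqref{eq:slide}, and by $(*)$ all other vertices contribute $0$. The loop continues over $q$ or $q'$, so one of these is an edge, and $\one_q-\one_{q'}$ is linearly independent of $\one_p$. Both vectors are mapped into $\bbR\xi$, which contradicts full rank.

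Hence $V_1=V_2$, the two edges form the whole loop, and $V_1=B$. By $(*)$ there are exactly two flags at $B$ not over $p$, both of weight $d_B\geq2$. As $\Gamma$ is trivalent, just one of them lies in the core. By (a) the other is a free ramified leg, and so $d_B=2$.
\end{proof}

\subsection{Dictionary.}
Theorem \ref{thm:balancing} is the balancing theorem of \cite[Section 4.1]{Rob}. The cones there are written in the lattice coordinates $\ell(q)/L_q$. Distances in the target have to be computed from the lengths $\ell(q)$, as in the definition of the induced metric, and not from these coordinates. Otherwise the statement already fails for $\vec\mu=((2),(2),(1,1),(1,1))$.

In the lattice coordinates the source map has matrix $A_\pi\cdot\operatorname{diag}(L_q)$. So $\varpi(\pi)$ times its lattice index is $w(\pi)\lvert\det A_\pi\rvert$. Once a spanning tree $T_s$ of $\Gamma$ is fixed, the cones of $\EST^J_{d,0,\vec\mu}$ over it are our pairs $(\pi,\iota)$. Thus $N(\Gamma,x)$ is the coefficient at $x$ of the pushforward of $\varpi$, and Theorem \ref{thm:degree} is the pushforward formula of \cite[Section 4.3]{Rob}.

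Theorem \ref{thm:generic} is the enumerative theorem of the same section. There the denominator of \eqref{eq:mult} appears as a product $\mathrm{VS}\cdot\mathrm{HS}$ of two stabilizers, one for the legs of weight $1$ and one for the legs of the target. We take the second to consist of the relabellings that preserve the metric and fix the legs under $J$, which is the reading that accounts for the factor $(3g)!$ in Theorem \ref{thm:degree}.

\end{document}
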